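\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\vs{\varsigma}
\newcommand\vt{\vartheta}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbf P}
\newcommand\e{\mathrm e}
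\newcommand\dd{\,\mathrm d}
\newcommand\one{\mathbf 1}
\newcommand\J{\mathcal J}
\newcommand\mc{\mathcal}
\newcommand\ms{\mathscr}
\newcommand\msf{\mathsf}

\begin{document}

\title[Logarithmic Corrections and Moment Blowup in the PAM]{Logarithmic Corrections and Moment Blowup in the PAM with Asymptotically Singular Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\eps$ solve the parabolic Anderson model (PAM) with a white, Riesz, or fractional noise of scaling exponent $\om$, mollified at scale $\eps$. Gaudreau Lamarre, Ghosal, and Liao computed $\log\langle u_\eps(t,x)^p\rangle$ up to an error $o(\be)$, where $\be$ is a product of powers of $t$ and $1/\eps$. We improve this in two ways.

\noindent\textbf{(1)} For every $p>0$ and in every regime, the log-moment exceeds a single Hartree energy by an amount whose order is exactly $\log\be$.

\noindent\textbf{(2)} For each critical noise ($\om=2$) and every $p>0$, the renormalized solution has a finite $p^{\rm th}$ moment if and only if $t<2\ka/(p\mc G)$, where $\mc G$ is a Gagliardo--Nirenberg constant. This proves a conjecture of the same authors and also decides the endpoint. Below the threshold we find the moments of $u_\eps$ up to a factor $1+o(1)$, and we show that the blowup is polynomial. In particular, the renormalized self-intersection local time of planar Brownian motion has an infinite exponential moment at its critical parameter.
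\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the parabolic Anderson model (PAM)
\begin{equation}\label{E:PAM}
\partial_tu(t,x)=\big(\ka\De+\xi(x)\big)u(t,x),\qquad u(0,x)=1,\qquad t\geq0,~x\in\R^d,
\end{equation}
where $\ka>0$ and $\xi$ is a stationary Gaussian noise. Write $\langle\cdot\rangle$ for the average over $\xi$. The moments $\langle u(t,x)^p\rangle$ are carried by rare high peaks of the noise, and large deviation theory gives their exponential order through a variational problem for the shape of a peak. We ask how accurate this description is. The question matters most when the variational problem has value zero, since lower-order terms then decide whether a moment is finite.

\subsection{The PAM with Singular Noise}

We use the setting of \cite{GGL}.

\begin{assumption}\label{A:Noise}
The noise $\xi$ is centered and Gaussian, and its covariance $\ga$ is one of the following, with $\sigma>0$:
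\begin{enumerate}
\item (\textbf{White}) $\ga=\sigma^2\de_0$. We put $\om:=d$.
\item (\textbf{Riesz}) $\ga(x)=\sigma^2|x|^{-\om}$, where $0<\om<d$.
\item (\textbf{Fractional}) $\ga(x)=\sigma^2\prod_i|x_i|^{-\om_i}$, where $0<\om_i<1$. We put $\om:=\sum_i\om_i$.
\end{enumerate}
\end{assumption}

\begin{definition}
Let $p_\eps$ be the centered Gaussian density with covariance $\eps^2I$. The field $\xi_\eps:=\xi*p_{\eps/\sqrt2}$ has covariance $\ga_\eps:=\ga*p_\eps=\eps^{-\om}\ga_1(\cdot/\eps)$, and we set $\ga_0:=\ga$. The solution of \eqref{E:PAM} with potential $\xi_\eps$ is denoted $u_\eps$.
\end{definition}

\subsection{Moments of the PAM - Known Results}

\subsubsection{Moment Asymptotics}

For smooth noise, the first two terms of the log-moments as $t\to\infty$ are due to Carmona and Molchanov \cite{CM} and to G\"artner and K\"onig \cite{GK}. For singular noise with $\om<2$, see \cite{CHSS}. Gaudreau Lamarre, Ghosal, and Liao \cite{GGL} unified these results by letting $\eps$ and $t$ vary together. In each of six asymptotic cases, their main theorem gives
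\begin{equation}\label{E:GGL}
\log\langle u_\eps(t,x)^p\rangle=H-\chi\be+o(\be),\qquad p>0,
\end{equation}
for a variational constant $\chi$. The pair $(H,\be)$ equals $\big(\tfrac12(pt)^2\ga_\eps(0),\eps^{-(2+\om)/2}(pt)^{3/2}\big)$ if $t\eps^{2-\om}\to\infty$. In the remaining cases it equals $(0,(pt)^{(4-\om)/(2-\om)})$ if $\om<2$, and $(0,pt\eps^{-2})$ if $\om=2$.

Finer information is available for one-dimensional white noise. Using the Riccati transform, Kim, Kim, and Yi \cite{KKY} recently found the tail of the principal eigenvalue with its exact prefactor, and deduced stable limit laws for the PAM. That method is specific to this noise, and we do not improve on their results.

\subsubsection{Moment Blowup in the Critical Regime}

Let $\om=2$, and let $\mc G$ be the smallest constant such that
\begin{equation}\label{E:GN}
\iint f(x)^2\ga(x-y)f(y)^2\dd x\dd y\leq\mc G\|f\|_2^2\|\nabla f\|_2^2,\qquad f\in H^1(\R^d).
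\end{equation}
It is conjectured in \cite[Section 2.3]{GGL} that, for every $p>0$, the $p^{\rm th}$ moment of the renormalized solution is finite before, and infinite after, the time
\begin{equation}\label{E:t0}
t_0(p):=T_0/p,\qquad\text{where }T_0:=2\ka/\mc G.
\end{equation}
See also \cite{CDOT}, where thresholds are computed for the Skorokhod solution.

The first moment is an exponential moment of a renormalized self-intersection local time. For planar white noise, Le Gall \cite{LeGall} showed that it has a threshold, and Bass and Chen \cite{BC} identified its value; see \cite{CR} for Riesz kernels. Again for white noise, the solution was constructed in \cite{HL}, its moments for small times were bounded in \cite{GX}, and Matsuda \cite{Matsuda} found the threshold for $p=1$ with a Dirac initial condition. The eigenvalue tails in \cite{CvZ,HsuL} also point to \eqref{E:t0}. These results identify exponential rates, and so they do not determine what happens at $t=t_0(p)$.

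\subsection{Motivational Problems and Outline of Results}

\begin{problems}\label{P:1}
What is the true size of the error in the variational description of the moments? What replaces \eqref{E:GGL} when $\om=2$ and $t\leq t_0(p)$, where it only gives $o(\eps^{-2})$?
\end{problems}

\begin{problems}\label{P:2}
Is \eqref{E:t0} the threshold for all $p>0$ and all three noises? Is the moment finite at the threshold, and how does it behave just before?
\end{problems}

\textbf{Theorem \ref{T:Main}} addresses Problems \ref{P:1}. It shows that the moments differ from the exponential of one Hartree energy by a factor that lies between two positive powers of $\be$. No uniqueness or nondegeneracy of maximizers is assumed. \textbf{Theorem \ref{T:Crt}} addresses Problems \ref{P:2}. It proves the conjecture, shows that the moment is infinite at the threshold, and bounds the rate of blowup from both sides. \textbf{Theorems \ref{T:Sub} and \ref{T:SILT}} are corollaries for the subcritical PAM and for planar Brownian motion.

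\subsection{Discussion}

The powers in our upper and lower bounds do not match. The lower ones come from counting the translations of the optimal peak, and also its dilations at the critical threshold. We expect that these counts give the true powers when the maximizers are nondegenerate, but we do not prove it. The interplay between such symmetries and renormalization is familiar from nonrigorous instanton computations of the density of states, notably by Br\'ezin and Parisi \cite{BP}.

\subsection{Organization of this Paper}

Section \ref{S:Results} states the results. Section \ref{S:Tools} fixes notation, explains the strategy, and collects general tools. Sections \ref{S:Lower}--\ref{S:Var} contain the proofs.

\section{Main Results}\label{S:Results}

Assumption \ref{A:Noise} is in force from now on. By stationarity, all proofs take $x=0$.

\subsection{Main Results Part 1 - Logarithmic Corrections}

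\begin{definition}
For $T>0$, define the Hartree energy
\[\La_\eps(T):=\sup_{f\in H^1(\R^d),~\|f\|_2=1}\left(\frac{T^2}2\iint f(x)^2\ga_\eps(x-y)f(y)^2\dd x\dd y-T\ka\|\nabla f\|_2^2\right)\geq0.\]
Let $B:=2+t$ if $\om<2$, and $B:=2+t+1/\eps$ if $\om\geq2$.
\end{definition}

\begin{theorem}\label{T:Main}
Let $p,t_*>0$. There are $c,C>0$ such that for all $\eps\in(0,1]$, $t\geq t_*$, and $x\in\R^d$,
\[c\log B-C\leq\log\langle u_\eps(t,x)^p\rangle-\La_\eps(pt)\leq C\log B.\]
\end{theorem}

In all six cases of \cite{GGL}, $\log B$ is comparable to $\log\be$. Hence $\La_\eps(pt)$ contains the two terms in \eqref{E:GGL} and every further term that is larger than $\log\be$. By the lower bound, the order of the remaining error is optimal.

If $\om<2$, then $u_\eps(t,x)$ converges to the Stratonovich solution $u(t,x)$ together with all moments \cite{HHNT}, and $\La_\eps(T)\uparrow\La_0(T)=\La_0(1)T^{(4-\om)/(2-\om)}$. Since Theorem \ref{T:Main} is uniform in $\eps$, we get:

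\begin{theorem}\label{T:Sub}
Let $\om<2$ and $p>0$. There are $c,C>0$ such that for large $t$,
\[t^c\leq\langle u(t,x)^p\rangle\exp\big(-\La_0(1)(pt)^{(4-\om)/(2-\om)}\big)\leq t^C.\]
\end{theorem}

\subsection{Main Results Part 2 - Critical Regime}

For $\om=2$, define
\[c_\eps:=\frac{\ga_1(0)}\ka\log\frac1\eps,\qquad U_\eps(t,x):=\e^{-tc_\eps}u_\eps(t,x),\qquad\theta:=\frac{d+1}2-\frac{\ga_1(0)}{\mc G}.\]
Taking $f^2=p_1$ in \eqref{E:GN} gives $\ga_1(0)/2\leq\mc Gd/4$. Thus $\theta\geq1/2$ for every critical noise.

\begin{theorem}\label{T:Crt}
Let $\om=2$, $p>0$, and $x\in\R^d$.
\begin{enumerate}
\item For every $t>0$, $U_\eps(t,x)$ converges in probability to a limit $u(t,x)$ as $\eps\to0$.
\item We have $\langle u(t,x)^p\rangle<\infty$ if and only if $t<t_0(p)$. In that case this moment is positive, and
\[\langle u_\eps(t,x)^p\rangle=\eps^{-pt\ga_1(0)/\ka}\langle u(t,x)^p\rangle\big(1+o(1)\big)\qquad\text{as }\eps\to0.\]
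\item There are $c,C>0$ such that for $t_0(p)/2\leq t<t_0(p)$,
\[c\big(1-t/t_0(p)\big)^{-\theta}\leq\langle u(t,x)^p\rangle\leq C\big(1-t/t_0(p)\big)^{-C}.\]
\end{enumerate}
\end{theorem}

Item (1) is known for white noise \cite{HL}; we give a proof that covers all three noises. The case of white noise with $p=\sigma=1$ and $\ka=1/2$ supplies the endpoint missing from \cite[Theorem 1.1]{BC}:

\begin{theorem}\label{T:SILT}
Let $\be_1$ be the renormalized self-intersection local time of standard planar Brownian motion on $[0,1]$, and let $\ga_\be\approx5.850$ be its critical exponent, both normalized as in \cite{BC}. Then $\E[\e^{\ga_\be\be_1}]=\infty$. Moreover, with $\theta=\frac32-\frac{\ga_\be}{2\pi}\approx0.569$,
\[c(1-T/\ga_\be)^{-\theta}\leq\E[\e^{T\be_1}]\leq C(1-T/\ga_\be)^{-C},\qquad\ga_\be/2\leq T<\ga_\be.\]
\end{theorem}

\subsection{Proof Index}

Theorem \ref{T:Main} is proved in Sections \ref{S:Lower} and \ref{S:Upper}, and Theorems \ref{T:Crt} and \ref{T:SILT} in Sections \ref{S:Finite} and \ref{S:Blowup}. The supporting lemmas on Brownian intersections and on variational problems are proved in Sections \ref{S:Inter} and \ref{S:Var}.

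\section{Notations, Heuristics, and Tools}\label{S:Tools}

\subsection{Notations}

Constants $c,C>0$ may change from line to line, and never depend on $\eps$ or $t$. We write $\asymp$ for bounds in both directions with such constants. The law of $\xi$ is $\PP$, and $\langle X\rangle_q:=\langle|X|^q\rangle^{1/q}$ for $q>0$. We put $c_\eps:=0$ when $\om<2$.

Let $Q_R:=(-R,R)^d$, and let $(\cdot,\cdot)$ be the $L^2$ pairing. For a smooth potential $V$, let $u^V$ solve \eqref{E:PAM} with $\xi$ replaced by $V$. Let $k^V_s(x,y)$ be the kernel of $\e^{s(\ka\De+V)}$, and let $\la^V(Q_R)$ be the top Dirichlet eigenvalue in $Q_R$. The solution with potential $\xi_\eps$ and zero boundary values on $Q_R$ is $u_{\eps,R}$. Under $\mathbb P$, $W$ is a Brownian motion with generator $\ka\De$ started at $0$, and $\ell_s:=\int_0^s\de_{W_v}\dd v$. Thus $u_\eps(t,0)=\E[\e^{(\xi_\eps,\ell_t)}]$. By the semigroup property and Cauchy--Schwarz,
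\begin{equation}\label{E:Spectral}
u_{\eps,R}(t,0)\leq(2R)^{d/2}k^{\xi_\eps}_{2s}(0,0)^{1/2}\e^{(t-s)\la^{\xi_\eps}(Q_R)},\qquad0<s<t.
\end{equation}

The spectral measure $\nu$ of $\ga$ has a positive, locally integrable density, homogeneous of degree $\om-d$. Put $\nu_\eps:=\e^{-\eps^2|k|^2/2}\nu$ and
\begin{gather*}
[\phi,\phi']_\eps:=(\ga_\eps*\phi,\phi')=\int\widehat\phi\,\overline{\widehat{\phi'}}\dd\nu_\eps,\qquad\J_\eps(f):=\tfrac12[f^2,f^2]_\eps,\\
\ms S(f):=\ka\|\nabla f\|_2^2,\qquad\ms N_r(f):=\ms S(f)+r^{-2}\|f\|_2^2.
\end{gather*}
The function $\ga_1$ is positive, vanishes at infinity, and satisfies $\ga_1(0)-\ga_1(x)\asymp|x|^2\wedge1$. Positivity and Cauchy--Schwarz give
\begin{equation}\label{E:CS}
0\leq[fg,fg]_\eps\leq[f^2,g^2]_\eps.
\end{equation}

\begin{lemma}\label{L:Fourier}
Let $\om\leq2$. There is $\vs\in(0,1)$ such that for all $r>0$ and $f\in H^1(\R^d)$,
\[\int(1+r|k|)^\vs|\widehat{f^2}(k)|^2\dd\nu(k)\leq Cr^{4-\om}\ms N_r(f)^2.\]
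\end{lemma}

If $0\leq\eps'^2-\eps^2\leq\de^2r^2$, then $0\leq\nu_\eps-\nu_{\eps'}\leq(\de r|k|)^\vs\nu$. In that situation the lemma yields
\begin{equation}\label{E:High}
\big|[f^2,g^2]_\eps-[f^2,g^2]_{\eps'}\big|\leq C\de^\vs r^{4-\om}\ms N_r(f)\ms N_r(g).
\end{equation}

With $\ell'$ an independent copy of $\ell$, define $A_\eps(s):=[\ell_s,\ell'_s]_\eps$ and $\Ga_\eps(s):=\frac12[\ell_s,\ell_s]_\eps-m_\eps(s)$, where
\begin{equation}\label{E:Mean}
m_\eps(s):=\tfrac12\E[\ell_s,\ell_s]_\eps=\ga_1(0)\int_0^s(s-v)(\eps^2+2\ka v)^{-\om/2}\dd v.
\end{equation}
Then $\langle u_\eps(s,0)\rangle=\e^{m_\eps(s)}\E[\e^{\Ga_\eps(s)}]$, and $\Ga_\eps(s)$ has the law of $s^{2-\om/2}\Ga_{\eps/\sqrt s}(1)$. If $\om<2$, then $m_\eps(s)\leq Cs^{2-\om/2}$. If $\om=2$, then $m_\eps(s)-sc_\eps$ is bounded for $\eps\leq1$ and bounded $s$, and it converges as $\eps\to0$.

\begin{lemma}\label{L:Inter}
Let $\om\leq2$, and let $X$ stand for $\Ga$ or $A$. For all $\eps,s>0$ and even $n$, we have $\E[X_\eps(s)^n]^{1/n}\leq Cns^{2-\om/2}$. If $\om=2$ and $0<\eps'<\eps$, then
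\[\E\big[(X_\eps(s)-X_{\eps'}(s))^n\big]^{1/n}\leq Cn^2\eps^{1/2}s^{3/4}.\]
\end{lemma}

\begin{lemma}\label{L:Kernel}
Let $\om\leq2$. There is $s_0>0$ such that if $\eps,s\in(0,1]$, $n\in\mathbb N$, and $n^2\vt^2s^{2-\om/2}\leq s_0$, then
$\langle k_s^{\vt\xi_\eps}(0,0)\rangle_n\leq Cs^{-d/2}\e^{\vt^2sc_\eps}$.
\end{lemma}

\subsection{The Scale of a Peak}\label{S:Scales}

In the proof of Theorem \ref{T:Main} we write $T:=pt$, $\tau:=T\eps^{2-\om}$, and $M:=\La_\eps(T)/T$. Let $\ms F$ be the set of nonnegative $f\in H^1(\R^d)$ with $\|f\|_2=1$. The deficit of $f\in\ms F$ is
\[\ms D(f):=M-T\J_\eps(f)+\ms S(f)\geq0,\]
and its infimum is zero. Let $\tau_0\geq1$ be a large constant, chosen later.

Jensen's inequality gives $\langle u_\eps(t,0)^p\rangle\geq1$. If $\om>2$ and $\tau<\tau_0$, then $t$ and $1/\eps$ are bounded, and Theorem \ref{T:Main} is trivial. Two cases remain, each with a length $\al$:
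\begin{center}
\begin{tabular}{c||c|c}
Case&Condition&$\al$\\\hline\hline
I&$\tau\geq\tau_0$&$\eps\tau^{-1/4}$\\
II&$\tau<\tau_0$ and $\om\leq2$&$T^{-1/(2-\om)}$ if $\om<2$, and $1$ if $\om=2$
\end{tabular}
\end{center}
In Case II with $\om=2$ we have $T\asymp1$. In Case I we have $B^{-C}\leq\al\leq\eps$, and the function $\psi(x):=T(\ga_\eps(0)-\ga_\eps(x))=\frac T2\langle(\xi_\eps(x)-\xi_\eps(0))^2\rangle$ satisfies
\begin{equation}\label{E:psi}
\psi(x)\asymp\al^{-2}\min\{|x/\al|^2,\tau^{1/2}\},\qquad\psi(x+y)\leq2\psi(x)+2\psi(y).
\end{equation}

\begin{lemma}\label{L:Scales}
There is a set $\ms B\subset\ms F$ with the following properties.
\begin{enumerate}
\item On $\ms B$, we have $\ms D\geq c\ms N_\al-C/T$. Moreover, $\inf_{\ms B}\ms D>0$ in Case I, and also in Case II if $\La_\eps(T)\geq4$.
\item In Case I, each $f\in\ms F\setminus\ms B$ has a center $z\in\al\mathbb Z^d$, within distance $\sqrt d\,\al$ of its support, such that $\ms S(f)+(\psi(\cdot-z),f^2)\leq C\al^{-2}$. This $C$ does not depend on $\tau_0$.
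\item In Case II, each $f\in\ms F\setminus\ms B$ has a scale $r\in2^{\mathbb Z}$ such that
\[B^{-C}\leq r\leq C\al,\qquad T\asymp r^{\om-2},\qquad\ms S(f)\leq r^{-2},\qquad T\J_\eps(f)\geq cr^{-2}.\]
\end{enumerate}
\end{lemma}

\subsection{Heuristics}

The $p^{\rm th}$ moment should be close to $\langle\sup_f\e^{T(\xi_\eps,f^2)-T\ms S(f)}\rangle$. Exchanging the supremum and the expectation gives exactly $\e^{\La_\eps(T)}$. What is lost in this exchange is, roughly, the number of nearly optimal profiles that the noise can tell apart. For the lower bound we exhibit polynomially many such profiles. For the upper bound we split all profiles into polynomially many cells, on each of which the deficit behaves like a uniformly convex function.

When $\om=2$ and $T=T_0$, peaks of all widths $\eta$ are equally good. The noise resolves their position and width with relative precision $\eta$, which gives $\eta^{-(d+1)}$ peaks of width about $\eta$ near the origin. Renormalization costs each of them a factor $\e^{-T_0c_\eta}$. The total is $\eta^{-2\theta}$, which is unbounded as $\eta\to0$.

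\subsection{Three General Inequalities}

The first inequality removes the dependence on $p$ from our lower bounds. It rests on the computation behind the Donsker--Varadhan formula \cite{DV}.

\begin{lemma}\label{L:DV}
Let $V$ be a multiple of $\xi_\eps$, and let $g\in\ms F$, possibly random, satisfy $(|V|,g^2)<\infty$. For a probability density $\rho$, put $\ms R(g,\rho):=\int_{\{g>0\}}g^{2+2/d}\rho^{-1/d}$. Then for all $p,t>0$,
\[\big(\rho,u^V(t,\cdot)^p\big)\geq\ms R(g,\rho)^{-d}\exp\big(pt(V,g^2)-pt\ms S(g)\big).\]
\end{lemma}
\begin{proof}
By a cutoff, we may assume that $g$ has compact support. With $h:=\log u^V$,
\[\partial_t(g^2,h)=\int\big(Vg^2+\ka g^2|\nabla h|^2-2\ka g\nabla g\cdot\nabla h\big)\geq(V,g^2)-\ms S(g).\]
Integrate in time. Then use the Jensen and H\"older inequalities in the form
\[\e^{p(g^2,h)}\leq\big(g^2,\e^{ph/(d+1)}\big)^{d+1}\leq(\rho,\e^{ph})\,\ms R(g,\rho)^d.\qedhere\]
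\end{proof}

For a centered Gaussian variable $X_a$, we write $Z_a:=\e^{X_a-\langle X_a^2\rangle/2}$ and $\PP_a:=Z_a\PP$.

\begin{lemma}\label{L:Shifts}
Let $(X_a)$ be a centered Gaussian process on the unit ball of $\R^n$ such that $\langle(X_a-X_b)^2\rangle\geq L^2|a-b|^2$. If $F\geq0$ and $\PP_a[F\geq Z_a]\geq1/2$ for all $a$, then $\langle F\rangle\geq cL^n$, where $c$ depends only on $n$.
\end{lemma}
\begin{proof}
Restrict the indices to the grid $(K/L)\mathbb Z^n$. At least $c(L/K)^n$ of them remain. The events $E_a:=\{Z_a>Z_b\text{ for all }b\neq a\}$ are disjoint, and
\[\PP_a[E_a^c]\leq\sum_{b\neq a}\langle\sqrt{Z_aZ_b}\rangle=\sum_{b\neq a}\e^{-\langle(X_a-X_b)^2\rangle/8}\leq\frac14\]
if $K=K(n)$ is large. Hence $\langle F\one_{E_a}\rangle\geq\PP_a[E_a\cap\{F\geq Z_a\}]\geq1/4$. Sum over $a$.
\end{proof}

The third is the inequality of Tsirelson and Vitale \cite{Vitale}, with a drift added. See \cite{Eldan,Augeri} for bounds of this type in mean-field approximation.

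\begin{lemma}\label{L:Wills}
For a countable centered Gaussian family $(X_i)$ and real numbers $(b_i)$,
\[\log\Big\langle\exp\sup_i\big(X_i-\tfrac12\langle X_i^2\rangle+b_i\big)\Big\rangle\leq\Big\langle\sup_i(X_i+b_i)\Big\rangle.\]
\end{lemma}
\begin{proof}
By monotone convergence we may take a finite family $X_i=v_i\cdot N$, with $N$ a standard Gaussian vector. Let $G(y):=\max_i(v_i\cdot y+b_i)$. The supremum on the left is at most $\inf_y(G(y)+\frac12|N-y|^2)$. The Gaussian infimum convolution inequality \cite{BG} states that the exponential of this infimum has mean at most $\e^{\langle G(N)\rangle}$.
\end{proof}

\section{Proof of Theorem \ref{T:Main} Part 1 - Lower Bound}\label{S:Lower}

\subsection{Outline}

The main step is the following. We put $r:=\al$ in Case I.

\begin{lemma}\label{L:Translate}
If $f\in\ms F\setminus\ms B$ has scale $r$ and $\ms D(f)\leq1/T$, then
\[\langle u_\eps(t,0)^p\rangle\geq c(T/r^2)^{d/2}\e^{\La_\eps(T)}.\]
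\end{lemma}

In Case I, and in Case II with $\La_\eps(T)\geq4$, such an $f$ exists by Lemma \ref{L:Scales} (1). It then suffices to check that $T/r^2\geq cB^c$. In Case I, $T/r^2=T^{3/2}\eps^{-(2+\om)/2}\geq cB$. In Case II with $\om<2$, $T/r^2\asymp T^{(4-\om)/(2-\om)}\geq cB$. In Case II with $\om=2$, test the definition of $M$ with $2^{d/2}f(2\,\cdot)$ and use \eqref{E:High}:
\[M\geq4\big(T\J_{2\eps}(f)-\ms S(f)\big)\geq4(M-1/T)-C(\eps/r)^\vs r^{-2}.\]
As $M\geq4/T$, this forces $r^{2+\vs}\leq C\eps^\vs$, which is enough.

There remains Case II with $\La_\eps(T)<4$. If $\om<2$, then $T$ is bounded by \eqref{E:Mlower} below, and the bound $\langle u_\eps(t,0)^p\rangle\geq1$ suffices. If $\om=2$, the same bound suffices for $\eps$ bounded away from zero. For small $\eps$ we use
\begin{equation}\label{E:RenormLower}
\langle u_\eps(t,0)^p\rangle\geq c\,\e^{ptc_\eps},\qquad t\leq\tau_0/p.
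\end{equation}
This is proved in Section \ref{S:BlowupOutline}, without using Theorem \ref{T:Main}.

\subsection{Proof of Lemma \ref{L:Translate}}

We first show that there is $K\geq1$ such that
\begin{equation}\label{E:Separate}
T^2\int|1-\e^{\mathrm ik\cdot h}|^2|\widehat{f^2}(k)|^2\dd\nu_\eps(k)\geq cTr^{-4}|h|^2,\qquad|h|\leq r/K.
\end{equation}
In Case I, for $|k|\leq1/\eps$, Lemma \ref{L:Scales} (2) and \eqref{E:psi} give
\[1-|\widehat{f^2}(k)|\leq\int\big(1-\cos k\cdot(x-z)\big)f(x)^2\dd x\leq C\tau^{-1/2}\leq1/2\]
if $\tau_0$ is large. These frequencies contribute at least $cT^2\eps^{-2-\om}|h|^2=cT\al^{-4}|h|^2$.

In Case II, the measure $r^\om|\widehat{f^2}|^2\nu_\eps$ has mass at least $c$. By Lemma \ref{L:Fourier}, it gives mass at most $CK^{-\vs}$ to $\{r|k|>K\}$. For a unit vector $e$, its mass on $\{r|k|\leq K,~r|k\cdot e|\leq\de\}$ is at most $\nu(|k|\leq K,~|k\cdot e|\leq\de)$. This tends to zero with $\de$, uniformly in $e$. Choose $K$ and then $\de$ so that half of the mass lies outside these two sets. Taking $e=h/|h|$ and using $T\asymp r^{\om-2}$ gives \eqref{E:Separate}.

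For $|a|\leq1$, let $f_a:=f(\cdot-ra/2K)$ and $X_a:=T(\xi_\eps,f_a^2)$. Let $\rho$ be the probability density proportional to $(f^2+r^2|\nabla f|^2)*\one_{Q_{2r}}$. We claim that $\ms R(f_a,\rho)\leq C$. By scaling we may take $r=1$. For a cube $q$ of the unit grid, put $n_q:=\int_q(f_a^2+|\nabla f_a|^2)$. Then $\rho\geq cn_q$ on $q$, and $\int_qf_a^{2+2/d}\leq Cn_q^{1+1/d}$ by Sobolev's inequality. So $\ms R(f_a,\rho)\leq C\sum_qn_q\leq C$.

Lemma \ref{L:DV} now gives, for every $a$,
\[\big(\rho,u_\eps(t,\cdot)^p\big)\geq c\,\e^{X_a-T\ms S(f)}\geq cZ_a\e^{\La_\eps(T)-1}.\]
The left side has mean $\langle u_\eps(t,0)^p\rangle$. By \eqref{E:Separate}, we can conclude by Lemma \ref{L:Shifts} with $n=d$ and $L^2=cT/r^2$.\qed

\section{Proof of Theorem \ref{T:Main} Part 2 - Upper Bound}\label{S:Upper}

\subsection{Outline}

Let $R:=B^K$ for a constant $K$, and let $\ms F_R:=\ms F\cap H^1_0(Q_R)$. The key input is the following deterministic lemma, proved in Section \ref{S:Cells}.

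\begin{lemma}\label{L:Cells}
The set $\ms F_R\setminus\ms B$ can be partitioned into at most $B^C$ cells so that any $f,g$ in the same cell satisfy
\[\ms D(f)+\ms D(g)\geq c\ms N_\al(f-g)-C/T.\]
\end{lemma}

From it we deduce the first of the next two lemmas. Together they give the upper bound.

\begin{lemma}\label{L:Eigen}
For every $K>0$, we have $\langle\e^{T\la^{\xi_\eps}(Q_R)}\rangle\leq B^C\e^{\La_\eps(T)}$.
\end{lemma}

\begin{lemma}\label{L:Reduce}
If $K$ is large, then $\langle u_\eps(t,0)^p\rangle\leq B^C\big(1+\langle\e^{T\la^{\xi_\eps}(Q_R)}\rangle\big)$.
\end{lemma}

\subsection{Proof of Lemma \ref{L:Eigen}}

In each cell $\ms C$, choose $g$ with $\ms D(g)\leq\inf_{\ms C}\ms D+1/T$. Treat $\ms F_R\cap\ms B$ as one more cell, with $g:=0$. By Lemmas \ref{L:Scales} and \ref{L:Cells}, there is $c_0>0$ such that
\[\ms D(f)\geq2c_0\ms N_\al(f-g)-C/T,\qquad f\in\ms C.\]
Apply Lemma \ref{L:Wills} to a countable $H^1$-dense subset of $\ms C$, with $X_f=T(\xi_\eps,f^2)$ and $b_f=\La_\eps(T)-T\ms D(f)$. Since $(\xi_\eps,g^2)$ is centered, we get
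\[\log\Big\langle\sup_{f\in\ms C}\e^{T(\xi_\eps,f^2)-T\ms S(f)}\Big\rangle\leq\La_\eps(T)+C+T\Big\langle\sup_{f\in\ms C}\big((\xi_\eps,f^2-g^2)-2c_0\ms N_\al(f-g)\big)\Big\rangle.\]
By the variational formula for $\la^{\xi_\eps}(Q_R)$ and a sum over cells, it suffices to bound the last term by $C\log B$.

Let $\zeta:=\xi_\eps-\xi_\eps(z)$ if we are in Case I and $g\neq0$ has center $z$. Otherwise let $\zeta:=\xi_\eps$. With $w:=f-g$, we have $\|w\|_2^2\leq2$ and $(\xi_\eps,f^2-g^2)=2(\zeta g,w)+(\zeta,w^2)$. So the supremum is at most $S_1+S_2$, where
\[S_1:=c_0^{-1}\big(\zeta g,(\al^{-2}-\ka\De)^{-1}\zeta g\big),\qquad S_2:=2c_0\big(\la^{\zeta/c_0}(Q_R)-\al^{-2}\big)_+.\]

\noindent\emph{Case I.} By Lemma \ref{L:Scales} (2), $\langle S_1\rangle\leq C\al^2\langle\|\zeta g\|_2^2\rangle\leq C/T$. Next, $S_2\leq2(2S-c_0\al^{-2})_+$, where $S$ is the supremum of $|\xi_\eps|$ on $Q_{R+\sqrt d}$. Covering this box by cubes of side $\eps$ and scaling, we find $\langle S^n\rangle\leq C_n(R/\eps)^d\eps^{-n\om/2}$ for each $n\in\mathbb N$. Hence
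\[\langle S_2\rangle\leq C_n\al^{-2}(R/\eps)^d(\al^2\eps^{-\om/2})^n.\]
Since $\al^2\eps^{-\om/2}=\eps T^{-1/2}\leq CB^{-1/2}$, a large fixed $n$ gives $\langle S_2\rangle\leq C/T$.

\noindent\emph{Case II.} The resolvent has a positive kernel, and $2g(x)g(y)\leq g(x)^2+g(y)^2$. Therefore
\[\langle S_1\rangle\leq C\int_0^\infty\e^{-s/\al^2}(\eps^2+2\ka s)^{-\om/2}\dd s.\]
This is at most $C\al^{2-\om}=C/T$ if $\om<2$, and at most $C\log B$ if $\om=2$. Next, $\e^{s\la^V(Q_R)}\leq\int_{Q_R}k_s^V(x,x)\dd x$. For a small fixed $s$, Lemma \ref{L:Kernel} and Jensen's inequality give
\[\langle S_2\rangle\leq C\log\big(1+B^C\e^{-s/\al^2}\big).\]
This too is at most $C/T$ if $\om<2$, since then $\al^{-2}=T^{2/(2-\om)}$, and at most $C\log B$ if $\om=2$. As $T\asymp1$ when $\om=2$, the proof is complete.\qed

\subsection{Proof of Lemma \ref{L:Reduce}}

Let $q:=p\vee1$. We have $\E[\e^{q[\ell_t,\ell_t]_\eps}]\leq\e^{B^C}$. For $\om\geq2$ this follows from $\ga_\eps\leq\ga_\eps(0)$. For $\om<2$, cut $[0,t]$ into $N$ equal intervals with occupation measures $\ell^i$, so that $[\ell_t,\ell_t]_\eps\leq N\sum_i[\ell^i,\ell^i]_\eps$. The terms are independent, and $N(t/N)^{2-\om/2}$ is small for some $N\leq B^C$. Lemma \ref{L:Inter} then bounds the expectation by $C^N$.

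By Minkowski's inequality, Cauchy--Schwarz, and the reflection principle,
\[\langle u_\eps(t,0)-u_{\eps,R}(t,0)\rangle_q\leq\E\big[\e^{q[\ell_t,\ell_t]_\eps/2}\one_{\{W\text{ leaves }Q_R\text{ by time }t\}}\big]\leq C\e^{B^C-cR^2/t}.\]
This is bounded if $K$ is large.

Now let $s$ be a large negative power of $B$, so that $s<t$ and $n:=pt/2s\geq1$. By \eqref{E:Spectral} and H\"older's inequality,
\[\langle u_{\eps,R}(t,0)^p\rangle\leq(2R)^{pd/2}\langle k_{2s}^{\xi_\eps}(0,0)\rangle_n^{p/2}\,\big\langle\e^{T\la^{\xi_\eps}(Q_R)}\big\rangle^{1-s/t}.\]
Minkowski's inequality in the Feynman--Kac formula gives $\langle k_{2s}^{\xi_\eps}(0,0)\rangle_n\leq\langle k_{2s}^{\sqrt n\xi_\eps}(0,0)\rangle$. This is at most $Cs^{-d/2}\leq B^C$. Indeed, for $\om\geq2$ our choice of $s$ makes $ns^2\ga_\eps(0)$ bounded. For $\om<2$ it makes $ns^{2-\om/2}=pts^{1-\om/2}/2$ small, and Lemma \ref{L:Kernel} applies.\qed

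\section{Proof of Theorem \ref{T:Crt} Part 1 - Upper Bound}\label{S:Finite}

\subsection{Outline}

In this section $\om=2$, $\eps\leq1$, $R\geq1$, and $U_{\eps,R}:=\e^{-tc_\eps}u_{\eps,R}(t,0)$. We prove three lemmas.

\begin{lemma}\label{L:First}
For $0<T<T_0$, we have $\langle U_\eps(T,0)\rangle\leq C(1-T/T_0)^{-C}$.
\end{lemma}

\begin{lemma}\label{L:Box}
Suppose that $\de:=1-t/t_0(p)\in(0,1/2]$, and let $p':=(1-\de/2)T_0/t$. Then $\langle U_{\eps,R}\rangle_{p'}\leq C(R/\de)^C$.
\end{lemma}

\begin{lemma}\label{L:Exit}
Let $t$ range over a compact subset of $(0,\infty)$. For all small $p_0>0$, we have $\langle U_{\eps,2R}-U_{\eps,R}\rangle_{p_0}\leq C\e^{-cR^2}$. Moreover, $U_{\eps,R}$ converges in probability as $\eps\to0$.
\end{lemma}

Write
\[U_\eps(t,0)=U_{\eps,1}+\sum_{R\in\{1,2,4,\ldots\}}(U_{\eps,2R}-U_{\eps,R}).\]
Lemma \ref{L:Exit} then proves Theorem \ref{T:Crt} (1). Since $(1+\de/2)p\leq p'\leq2p$, interpolation between $p_0$ and $p'$ gives
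\[\langle U_{\eps,2R}-U_{\eps,R}\rangle_p\leq C(R/\de)^C\e^{-c\de R^2}.\]
The functional $\langle\cdot\rangle_p^{p\wedge1}$ is subadditive, so summing gives $\sup_\eps\langle U_\eps(t,0)^p\rangle\leq C\de^{-C}$. Fatou's lemma yields the upper bound in Theorem \ref{T:Crt} (3).

For any $p,t$ with $pt<T_0$, this bound applies to some exponent larger than $p$. Thus $U_\eps(t,0)^p$ is uniformly integrable, and
\begin{equation}\label{E:Lp}
U_\eps(t,0)^p\to u(t,0)^p\quad\text{in }L^1(\PP),\qquad pt<T_0.
\end{equation}
This gives the finiteness and the asymptotics in Theorem \ref{T:Crt} (2), once positivity is shown in Section \ref{S:BlowupOutline}.

\subsection{Proof of Lemma \ref{L:First}}

By \eqref{E:GN} and $\J_r\leq\J_0$, we have $\La_r(T_0)=0$. Theorem \ref{T:Main} with $p=1$ gives $\E[\e^{\Ga_r(T_0)}]\leq C(1+1/r)^C$ for $r\leq1$, and this is trivial for $r>1$.

Given $y\geq2$, take an even $n\in[y,y+2]$ and $r:=cn^{-4}$ with $c$ small. For $\eps<r$, Lemma \ref{L:Inter} gives $\mathbb P[|\Ga_\eps(T_0)-\Ga_r(T_0)|>1]\leq\e^{-n}$. Markov's inequality, applied to $\e^{\Ga_{\eps\vee r}(T_0)}$, now yields
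\[\sup_{\eps>0}\mathbb P[\Ga_\eps(T_0)>y]\leq Cy^C\e^{-y}.\]
Since $\Ga_\eps(T)$ has the law of $(T/T_0)\Ga_{\eps'}(T_0)$ for some $\eps'$, integrating this tail proves the lemma.\qed

\subsection{Proof of Lemma \ref{L:Box}}

Put $\la:=\la^{\xi_\eps}(Q_R)-c_\eps$, and let $\phi\geq0$ be the normalized top eigenfunction. Let $\bar k_s(x):=\e^{-sc_\eps}k_s^{\xi_\eps}(x,x)$ and $T':=(1-\de/4)T_0$. The spectral expansion gives
\[\e^{T'\la}(\phi,1)^2\leq F_1:=\int_{Q_R}U_\eps(T',x)\dd x,\qquad\e^{s\la}\phi(x)^2\leq\bar k_s(x).\]
By H\"older's inequality, $(\phi,1)^{-2}\leq\int\phi^4$. Hence $\e^{T'\la_+}\leq1+F_1F_2$, where $F_2:=\int_{Q_R}\bar k_s^2$. With $\vt:=p't/T'\leq1-\de/4$, \eqref{E:Spectral} gives
\[U_{\eps,R}^{p'}\leq CR^C\,\bar k_{2s}(0)^{p'/2}(1+F_2)(1+F_1)^\vt.\]
Apply H\"older's inequality, with exponent $1/\vt$ on the last factor. Lemma \ref{L:First} gives $\langle F_1\rangle\leq CR^d\de^{-C}$. The other factors require moments of $\bar k_s$ and $\bar k_{2s}$ of order at most $C/\de$. For $s:=c\de^2$, Lemma \ref{L:Kernel} bounds the corresponding norms by $C\de^{-d}$.\qed

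\subsection{Proof of Lemma \ref{L:Exit}}

Let $s:=t/N$ for a large fixed $N$. Let $\msf P_\eps$ be $\e^{s(\ka\De+\xi_\eps-c_\eps)}$ with Dirichlet conditions on $Q_{2R}$. Let $\msf P'_\eps$ be the same Feynman--Kac operator restricted to the event $E:=\{\sup_{v\leq s}|W_v-W_0|\geq R/N\}$. Their kernels satisfy
\begin{equation}\label{E:Rows}
\big\langle\|\msf P_\eps(x,\cdot)\|_2^2\big\rangle\leq C,\qquad\big\langle\|\msf P'_\eps(x,\cdot)\|_2^2\big\rangle\leq C\e^{-cR^2}.
\end{equation}
The first bound follows from Lemma \ref{L:Kernel}. For the second, $\|\msf P'_\eps(x,\cdot)\|_2^2\leq(\msf P'_\eps\msf P_\eps)(x,x)$, which is an integral over Brownian loops of duration $2s$ restricted to $E$. Average over $\xi$ first, and then apply Cauchy--Schwarz over loops. The result is at most $C\e^{-2sc_\eps}\langle k_{2s}^{\sqrt2\xi_\eps}(0,0)\rangle^{1/2}\e^{-cR^2}$, and Lemma \ref{L:Kernel} applies again.

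A path that leaves $Q_R$ realizes $E$ on one of the $N$ time intervals. Thus
\[0\leq U_{\eps,2R}-U_{\eps,R}\leq\sum_{j=0}^{N-1}\big(\msf P_\eps^j\msf P'_\eps\msf P_\eps^{N-j-1}\one_{Q_{2R}}\big)(0).\]
Bound each term by $(4R)^{d/2}$, times the $L^2$ norm of the first kernel at $x=0$, times the Hilbert--Schmidt norms of the others. By \eqref{E:Rows} and H\"older's inequality, the first claim holds for $p_0\leq2/N$.

For the second claim, define $\msf P_\eps$ on $Q_R$ instead, and let $\phi$ be bounded and deterministic. Up to a convergent constant factor, $\langle\msf P_\eps\phi(x)\msf P_{\eps'}\phi(x)\rangle$ is the expectation of a fixed bounded functional of two independent Brownian motions, multiplied by
\[\exp\big(\Ga_\eps(s)+\Ga'_{\eps'}(s)+A_{\eps''}(s)\big),\qquad\eps''^2:=(\eps^2+\eps'^2)/2.\]
Here $\Ga'$ refers to the second motion. By Lemma \ref{L:Inter}, this exponential converges in probability as $\eps,\eps'\to0$, and it is bounded in $L^2$ when $N$ is large. Hence $\msf P_\eps\phi(x)$ is Cauchy in $L^2(\PP)$. By dominated convergence, $\msf P_\eps\phi$ converges in probability in $L^2(Q_R)$.

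By \eqref{E:Rows}, the norms of $\msf P_\eps$ and of $\phi\mapsto\msf P_\eps\phi(0)$ are tight. Suppose that random functions $\phi_\eps$ converge in probability in $L^2(Q_R)$. Approximate their limit in probability by a random function with finitely many values, all bounded. This shows that $\msf P_\eps\phi_\eps$ and $\msf P_\eps\phi_\eps(0)$ are Cauchy in probability. By induction, $U_{\eps,R}=\msf P_\eps^N\one_{Q_R}(0)$ converges.\qed

\section{Proof of Theorem \ref{T:Crt} Part 2 - Lower Bound}\label{S:Blowup}

\subsection{Outline}\label{S:BlowupOutline}

Let $\om=2$. For a function $f$ and $a=(z,y)\in\R^d\times\R$, we now write $f_a(x):=\e^{-dy/2}f(\e^{-y}(x-z))$. The next lemma is proved in Section \ref{S:Ground}.

\begin{lemma}\label{L:Ground}
There are $f\in\ms F$ and $a_0,c>0$ such that the following hold for $|a|,|b|\leq a_0$.
\begin{enumerate}
\item $T_0\J_0(f_a)=\ms S(f_a)=:\mu_a$, and $\ka\De f_a+V_af_a=\mu_af_a$ weakly, where $V_a:=T_0\ga*f_a^2$.
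\item The functions $\e^{c|x|}f_a$ are bounded in $H^1(\R^d)$.
\item $[f_a^2-f_b^2,f_a^2-f_b^2]_0\geq c|a-b|^2$.
\end{enumerate}
\end{lemma}

Testing the equation in (1) against $f_a\e^{2\varphi}$, whenever this is in $H^1$, gives
\begin{equation}\label{E:GST}
(V_a,G^2)-\ms S(G)=\mu_a\|G\|_2^2-\ka\int G^2|\nabla\varphi|^2,\qquad G:=f_a\e^\varphi.
\end{equation}

Let $\rho$ be the probability density proportional to $(1+|x|)^{-d-1}$. For $\eta\in(0,1]$ and $q>0$, put
\[X_a:=\eta^{-1}T_0\xi(f_a^2),\qquad v_\eps(x):=\e^{-tc_\eps}u^{\eta\xi_\eps}(t/\eta^2,x),\qquad\mc A_\eps:=(\rho,v_\eps^q)^{1/q}.\]
By the Cameron--Martin theorem, the law of $\tilde\xi:=\xi-V_a/\eta$ under $\PP_a$ is the law of $\xi$ under $\PP$. Moreover,
\begin{equation}\label{E:Z}
\log Z_a=T_0\eta^{-2}\big(\mu_a+\eta\tilde\xi(f_a^2)\big),\qquad\text{so that }\PP_a\big[|\log Z_a|\leq C\eta^{-2}\big]\geq3/4.
\end{equation}

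\begin{proposition}\label{P:Test}
Let $q,t_1>0$. There is $c>0$, independent of $\eta$, and there is $\eps_0(\eta)>0$ such that
\[\PP_a\big[\mc A_\eps\geq cZ_a^{t/T_0}\big]\geq3/4\qquad\text{for }t\leq t_1,~|a|\leq a_0,~\eps\leq\eps_0(\eta).\]
\end{proposition}

First take $\eta=1$, $q=p$, and $a=0$. By \eqref{E:Z}, $\PP_0[\mc A_\eps^p\geq cZ_0]\geq1/2$. So $\langle\mc A_\eps^p\rangle\geq c$, which is \eqref{E:RenormLower}.

Next let $t\leq t_0(p)$, $q:=p/2$, and $\eta^2\geq1-t/t_0(p)$. The noise $\eta\xi(\eta\,\cdot)$ has the law of $\xi$, and $c_{\eta\eps}=c_\eta+c_\eps$. So, jointly in $\eps$ and $x$, $v_\eps(x)$ has the law of $\e^{tc_\eta}U_{\eta\eps}(t,\eta x)$. By \eqref{E:Lp} and stationarity, $v_\eps^q$ converges in $L^1(\rho\otimes\PP)$. Thus $\mc A_\eps$ has a limit $\mc A$ in probability, under $\PP$ and hence under each $\PP_a$. By Jensen's inequality,
\[\langle\mc A^p\rangle\leq\e^{T_0c_\eta}\langle u(t,0)^p\rangle.\]
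Proposition \ref{P:Test} passes to the limit. Since $0\leq1-pt/T_0\leq\eta^2$, combining it with \eqref{E:Z} gives $\PP_a[C\mc A^p\geq Z_a]\geq1/2$. By Lemma \ref{L:Ground} (3), Lemma \ref{L:Shifts} applies with $n=d+1$ and $L=c/\eta$. Therefore
\begin{equation}\label{E:Final}
\langle u(t,0)^p\rangle\geq c\,\e^{-T_0c_\eta}\eta^{-d-1}=c\,\eta^{-2\theta}.
\end{equation}

For $t<t_0(p)$, take $\eta^2=1-t/t_0(p)$. This gives positivity and the lower bound in Theorem \ref{T:Crt} (3). For $t=t_0(p)$, every $\eta\in(0,1]$ is allowed in \eqref{E:Final}, so the moment is infinite. For $t>t_0(p)$, the moment of order $T_0/t<p$ is already infinite. This proves Theorem \ref{T:Crt}.

In the setting of Theorem \ref{T:SILT}, $\be_1=\lim_{\eps\to0}\Ga_\eps(1)$, $\ga_1(0)=1/2\pi$, and $T_0=1/\mc G=\ga_\be$ by \cite[Theorem 1.1]{BC}. For $T<T_0$, the tail bound in the proof of Lemma \ref{L:First} makes $\e^{\Ga_\eps(T)}$ uniformly integrable. With \eqref{E:Lp}, this gives $\langle u(T,0)\rangle\asymp\E[\e^{T\be_1}]$, and the two bounds follow. The endpoint follows from $\e^{T\be_1}\leq1+\e^{\ga_\be\be_1}$ as $T\uparrow\ga_\be$.

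\subsection{Proof of Proposition \ref{P:Test}}

We drop the index $a$ from $f_a,V_a,\mu_a$, and in this proof $\langle\cdot\rangle$ is the mean under $\PP_a$. We correct the profile $f$ by the exponential transform of Hairer and Labb\'e \cite{HL}. Let
\[Y:=\ka^{-1}\int_{\eps^2/4}^{1/4}\e^{s\De}\tilde\xi\dd s,\qquad G:=f\e^{\eta Y}.\]
Then $Y$ is a smooth stationary field, and $-\ka\De Y=\tilde\xi_\eps-\tilde\xi_1$.

\subsubsection{Step 1. Covariance Bounds}

The covariance of $Y$ is
\[\mc K=\ka^{-2}\iint_{[\eps^2/4,1/4]^2}\ga_{\sqrt{2(s+s')}}\dd s\dd s'.\]
We have $\ga_r\leq Cr^{-2}$ and $|\nabla\ga_r|\leq Cr^{-3}$. Also $|\nabla^2\ga_r|\leq Cr^{-2}\ga_{2r}$, since $p_r$ satisfies this bound and $\ga\geq0$. Hence $|\mc K|+|\nabla\mc K|\leq C$, and
\begin{equation}\label{E:Hess}
|\nabla^2\mc K(x)|^2\leq C\Big(\int_0^4\ga_{\sqrt s}(x)\dd s\Big)^2\leq C\int_0^4\log(4/s)\ga_{\sqrt s}(x)\dd s.
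\end{equation}
In the last step we bounded the factor with the larger index $s'$ by $C/s'$. Finally,
\begin{equation}\label{E:Counter}
\ka\langle|\nabla Y|^2\rangle=\langle Y(\tilde\xi_\eps-\tilde\xi_1)\rangle=\frac{\ga_1(0)}\ka\int_{\eps^2/4}^{1/4}\Big(\frac1{2s+\eps^2/2}-\frac1{2s+1/2}\Big)\dd s=c_\eps+O(1).
\end{equation}

\subsubsection{Step 2. The Energy of $G$}

Let $V_\eps:=V*p_{\eps/\sqrt2}$, so that $\eta\xi_\eps=V_\eps+\eta\tilde\xi_\eps$. By stationarity, $G$ and $f\e^{2\eta Y}$ are in $H^1$ and the integrals below converge absolutely, almost surely. Use \eqref{E:GST}, and the identity $(\tilde\xi_\eps,\phi)=(\tilde\xi_1,\phi)+\ka(\nabla Y,\nabla\phi)$ for $\phi=G^2$ and $\phi=f^2$. This gives
\begin{equation}\label{E:Energy}
(\eta\xi_\eps-\eta^2c_\eps,G^2)-\ms S(G)=\big(\mu+\eta\tilde\xi(f^2)\big)\|G\|_2^2+I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&:=\eta^2\int G^2\big(\ka|\nabla Y|^2-c_\eps\big),&I_2&:=\eta\int(\e^{2\eta Y}-1)\big(\tilde\xi_1-\tilde\xi(f^2)\big)f^2,\\
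I_3&:=\eta\ka\int(\e^{2\eta Y}-1)\nabla Y\cdot\nabla(f^2),&I_4&:=\eta\big((\tilde\xi_\eps,f^2)-\tilde\xi(f^2)\big)+(V_\eps-V,G^2).
\end{align*}
We show that $\langle|I_j|\rangle\leq C\eta^2$ for each $j$.

For $I_1$, put $N:=|\nabla Y|^2-\langle|\nabla Y|^2\rangle$. Tilting by $\e^{2\eta(Y(x)+Y(y))}$ shifts $\nabla Y(x)$ by $h:=2\eta\nabla\mc K(x-y)$ and $\nabla Y(y)$ by $-h$. By Wick's formula,
\[\frac{\langle\e^{2\eta(Y(x)+Y(y))}N(x)N(y)\rangle}{\langle\e^{2\eta(Y(x)+Y(y))}\rangle}=2|\nabla^2\mc K(x-y)|^2+4h^\top\nabla^2\mc K(x-y)h+|h|^4.\]
Both $h$ and the denominator are bounded. By \eqref{E:Hess} and $\J_{\sqrt s}(f)\leq\J_0(f)$, we get $\langle(G^2,N)^2\rangle\leq C$. Together with \eqref{E:Counter}, this bounds $I_1$.

The bound on $I_2$ follows from Cauchy--Schwarz, as $Y$ has bounded variance. For $I_3$, the equation for $f$ shows that $\ka\De(f^2)=2\ka|\nabla f|^2+2(\mu-V)f^2$ is bounded in $L^1$. Integrating by parts,
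\[I_3=-\frac\ka2\int(\e^{2\eta Y}-1-2\eta Y)\De(f^2),\]
and the bound follows. Lastly, $\langle\ms N_1(G)\rangle\leq C(1+c_\eps)$. So Lemma \ref{L:Fourier} and \eqref{E:High} give $\langle|I_4|\rangle\leq C\eps^{\vs/2}$, which is at most $\eta^2$ for $\eps\leq\eps_0(\eta)$.

\subsubsection{Step 3. Conclusion}

Jensen's inequality gives $\langle\|G\|_2^{-2}\rangle\leq\langle(f^2,\e^{-2\eta Y})\rangle\leq C$. Lemma \ref{L:Ground} (2) and Sobolev's inequality give $\langle\ms R(G,\rho)\rangle\leq C$. So with $\PP_a$-probability at least $3/4$, the quantities $\|G\|_2^{-2}$, $\ms R(G,\rho)$, and $\eta^{-2}|I_j|$ are all at most $C$. On this event, Lemma \ref{L:DV} with $g=G/\|G\|_2$, together with \eqref{E:Energy} and \eqref{E:Z}, yields
\[\mc A_\eps\geq c\exp\big(t\eta^{-2}(\mu+\eta\tilde\xi(f^2))\big)=cZ_a^{t/T_0}.\]
This proves the proposition.\qed

\section{Brownian Intersections}\label{S:Inter}

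\subsection{Proof of Lemma \ref{L:Inter}}

We use the standard moment method and the dyadic decomposition of Varadhan and Le Gall; see \cite{ChenBook,LeGall}. Let $b\in\{0,\frac12\}$, and define $A(s)$ and $\Ga(s)$ from any finite even measure $\nu'\leq|k|^b\nu$ in place of $\nu_\eps$. Then
\[\E[A(s)^n]=\int\Phi_s^2\dd\nu'^{\otimes n},\qquad\Phi_s(k_1,\ldots,k_n):=\int_{[0,s]^n}\E\big[\e^{\mathrm i\sum_jk_j\cdot W_{v_j}}\big]\dd v.\]
The function $\Phi_s$ is positive and increasing in $s$. With $K_j^\pi:=k_{\pi(1)}+\cdots+k_{\pi(j)}$ for a permutation $\pi$,
\[\e^{-n}\Phi_n\leq\int_0^\infty\e^{-s}\Phi_s\dd s=\sum_\pi\prod_{j=1}^n(1+\ka|K_j^\pi|^2)^{-1}.\]
Also $\prod_j|k_j|^b\leq\prod_j(1+|K_j^\pi|)$. The integral $\int(1+|k+y|^2)^{-3/2}\dd\nu(k)$ is finite at $y=0$. It is largest there, because the integrand is a mixture of Gaussians and $\ga\geq0$. By Minkowski's inequality and successive integration, $\int\Phi_n^2\dd(|k|^b\nu)^{\otimes n}\leq C^nn!^2$. Since $\Phi_s(k)=s^n\Phi_1(\sqrt sk)$, scaling gives, for even $n$,
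\begin{equation}\label{E:A}
\E[A(s)^n]^{1/n}\leq Cn^{(\om+b)/2}s^{2-(\om+b)/2}.
\end{equation}

Tile the triangle $\{0<v<v'<1\}$ by dyadic squares that touch the diagonal. This gives $\Ga(1)=\sum_{j\geq1}\Sigma_j$, where $\Sigma_j$ is a sum of $2^{j-1}$ independent centered copies of $A(2^{-j})$. If $b=0$, then \eqref{E:A} and Bernstein's inequality give $\E[\Sigma_j^n]^{1/n}\leq Cn2^{-j/2}$. If $b=\frac12$ and $\om=2$, the Marcinkiewicz--Zygmund inequality gives $\E[\Sigma_j^n]^{1/n}\leq Cn^22^{-j/4}$. Sum over $j$, and rescale time. The two claims follow by taking $\nu'=\nu_\eps$ with $b=0$, and $\nu'=\eps^{-1/2}(\nu_{\eps'}-\nu_\eps)$ with $b=\frac12$.\qed

\subsection{Proof of Lemma \ref{L:Kernel}}

Let $\ell^1,\ldots,\ell^n$ be the occupation measures of independent Brownian loops of duration $s$ at the origin. Then
\[\langle k_s^{\vt\xi_\eps}(0,0)^n\rangle=(4\pi\ka s)^{-nd/2}\,\E\exp\Big(\frac{\vt^2}2\sum_i[\ell^i,\ell^i]_\eps+\vt^2\sum_{i<j}[\ell^i,\ell^j]_\eps\Big).\]
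The increments of a loop are invariant in law under cyclic shifts and time reversal. On an arc of duration at most $2s/3$, they have density at most $3^{d/2}$ with respect to Wiener measure.

Cut each loop into three equal arcs. Then $\frac12[\ell^i,\ell^i]_\eps$ is the sum of the corresponding quantities for the three pairs of arcs, minus those for the three single arcs. It is therefore a sum of six terms of the form $\Ga_\eps(2s/3)$ or $-\Ga_\eps(s/3)$, plus a constant. By \eqref{E:Mean}, the constant is
\[3m_\eps(2s/3)-3m_\eps(s/3)\leq sm_\eps'(s)\leq sc_\eps+Cs^{2-\om/2}.\]
Cutting loops in half writes $[\ell^i,\ell^j]_\eps$ as four terms of the form $A_\eps(s/2)$. There are at most $6n^2$ random terms in all. H\"older's inequality, the density bound, and Lemma \ref{L:Inter} complete the proof.\qed

\section{Variational Problems}\label{S:Var}

\subsection{Proof of Lemma \ref{L:Fourier}}

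By scaling, take $r=1$. The region $|k|\leq1$ contributes at most $C\|f\|_2^4$. For $s\leq1$, \eqref{E:CS} gives
\[\int_{1<s|k|\leq2}|\widehat{f^2}|^2\dd\nu\leq Cs^2\sum_j[f\partial_jf,f\partial_jf]_s\leq Cs^2\|\ga_s*f^2\|_\infty\ms N_1(f).\]
If $\om<2$, use $\|\ga_s*f^2\|_\infty\leq Cs^{-\om}\|f\|_2^2$, and put $\vs:=1-\om/2$. If $\om=2$, then $|\widehat{f^2}(k)|\leq C\ms N_1(f)/|k|$ gives $\|\ga_s*f^2\|_\infty\leq Cs^{-1}\ms N_1(f)$, and we put $\vs:=1/2$. In both cases the shell contributes at most $Cs^{2\vs}\ms N_1(f)^2$. Multiply by $s^{-\vs}$ and sum over dyadic $s$.\qed

\subsection{Proof of Lemma \ref{L:Scales}}

\noindent\emph{Case I.} Put $\ms E(f):=\frac12(\psi*f^2,f^2)+\ms S(f)$ and $\ms E_0:=\inf_{\ms F}\ms E$. Then $\ms D=\ms E-\ms E_0$ on $\ms F$. Testing with $f^2=p_\al$ gives $\ms E_0\leq C_1\al^{-2}$, by \eqref{E:psi}. Let $\ms B:=\{\ms E>2C_1\al^{-2}\}$. There we have $\ms D\geq\ms E/2\geq c\ms N_\al$. If $f\notin\ms B$, then some $y$ in the support of $f$ has $\psi*f^2(y)\leq4C_1\al^{-2}$. By \eqref{E:psi}, the nearest point of $\al\mathbb Z^d$ is a center.

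\noindent\emph{Case II.} If $\om<2$, then $\eps\leq C\al$ and $T=\al^{\om-2}$. Testing with $f^2=p_{K\al}$ for a large $K$ gives
\begin{equation}\label{E:Mlower}
M\geq(cK^{-\om}-CK^{-2})\al^{-2}\geq c\al^{-2}.
\end{equation}
For all $\om\leq2$, let $\ms B:=\{T\J_\eps\leq\frac12(M+\ms S)+1/T\}$. There we have $\ms D\geq\frac12(M+\ms S)-1/T$, which gives (1). For $f\notin\ms B$, choose $r\in2^{\mathbb Z}$ with $r^{-2}/4<\ms S(f)\leq r^{-2}$. By Lemma \ref{L:Fourier},
\[CT(r\vee\eps)^{-\om}\geq T\J_\eps(f)\geq r^{-2}/8+M/2+1/T.\]
This gives $r\asymp\al$ if $\om<2$, and $c\eps\leq r\leq C$ if $\om=2$. Item (3) follows.\qed

\subsection{Proof of Lemma \ref{L:Cells}}\label{S:Cells}

Given $f,g\in\ms F_R\setminus\ms B$, put $v:=(f+g)/2$, $w:=(f-g)/2$, and $s:=\|w\|_2^2$. Then
\[(v,w)=0,\qquad\|v\|_2^2=1-s\geq1/2,\qquad v^2+w^2=(f^2+g^2)/2.\]
In Steps 1 and 2, we give each function one of at most $B^C$ labels. A label determines a length $r\in[B^{-C},C\al]$ and a union $\Omega$ of at most $C$ cubes of the grid $r\mathbb Z^d$. We show that if $f$ and $g$ have the same label, then
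\begin{equation}\label{E:Mid}
\tfrac12\big(\ms D(f)+\ms D(g)\big)\geq c\ms N_r(w)-Cr^{-2}\int_\Omega w^2.
\end{equation}
Step 3 removes the last term.

\subsubsection{Step 1. Labels in Case I}

The label is the center $z$, and $r=\al$. Expanding,
\[\tfrac12\big(\ms E(f)+\ms E(g)\big)=\ms E(v)+\ms S(w)+\big(\psi*(v^2+\tfrac12w^2),w^2\big)+2\big(\psi*(vw),vw\big).\]
Normalizing $v$ gives $\ms E(v)\geq(1-s)^2\ms E_0\geq\ms E_0-C\al^{-2}s$. Next, \eqref{E:psi} and Lemma \ref{L:Scales} (2) give
\[\psi*(v^2+\tfrac12w^2)\geq\tfrac14\psi*f^2\geq\tfrac18\psi(\cdot-z)-C\al^{-2}.\]
Finally, since $\int vw=0$,
\[-\big(\psi*(vw),vw\big)=T\big\langle(\xi_\eps-\xi_\eps(z),vw)^2\big\rangle\leq2s\big(\psi(\cdot-z),v^2\big)\leq C\al^{-2}s.\]
Altogether, with $C$ independent of $\tau_0$,
\[\tfrac12\big(\ms D(f)+\ms D(g)\big)\geq\ms S(w)+\int\big(\tfrac18\psi(x-z)-C\al^{-2}\big)w(x)^2\dd x.\]
By \eqref{E:psi}, if $\tau_0$ and $K\in\mathbb N$ are large, the coefficient of $w^2$ is at least $\al^{-2}$ outside $\Omega:=z+Q_{K\al}$. This proves \eqref{E:Mid}.

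\subsubsection{Step 2. Labels in Case II}

Suppose that $f$ and $g$ have the same scale $r$. We have $\frac12(\J_\eps(f)+\J_\eps(g))=\J_\eps(v)+X$, where by \eqref{E:CS}
\[0\leq X:=[v^2,w^2]_\eps+\tfrac12[w^2,w^2]_\eps+2[vw,vw]_\eps\leq\tfrac32[f^2+g^2,w^2]_\eps.\]
In particular $T\J_\eps(v)\geq cr^{-2}-TX$. Testing $M$ with $v/\sqrt{1-s}$ gives
\[(1+s)T\J_\eps(v)-\ms S(v)\leq\frac{T\J_\eps(v)}{1-s}-\ms S(v)\leq(1-s)M\leq M.\]
Combining these facts,
\begin{equation}\label{E:MidII}
\tfrac12\big(\ms D(f)+\ms D(g)\big)\geq\ms S(w)+sT\J_\eps(v)-TX\geq c\ms N_r(w)-3T[f^2+g^2,w^2]_\eps.
\end{equation}

Let $\de>0$ and $\eps'^2:=\eps^2+\de^2r^2$. Recall that $T\asymp r^{\om-2}$, and that $\ga_1$ is bounded and vanishes at infinity. Since $\eps'\geq\de r$, there is $K=K(\de)\in\mathbb N$ such that $T\ga_{\eps'}\leq r^{-2}(\de+K\one_{Q_{Kr}})$. Let $\Omega$ be the union of the grid cubes $q$ for which $\int_{q+Q_{Kr}}f^2>\de/K$. There are at most $(2K+1)^dK/\de$ of them, and they all meet $Q_{R+Kr}$. The label of $f$ is $(r,\Omega)$, and for fixed $\de$ there are at most $B^C$ labels.

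By construction, $T\ga_{\eps'}*f^2\leq r^{-2}(2\de+K\one_\Omega)$. With \eqref{E:High}, we get
\[T[f^2,w^2]_\eps\leq(C\de^\vs+2\de)\ms N_r(w)+Kr^{-2}\int_\Omega w^2.\]
The same holds for $g$ if it has the same label. Inserting this in \eqref{E:MidII}, with a small fixed $\de$, proves \eqref{E:Mid}.

\subsubsection{Step 3. From Labels to Cells}

Cut $\Omega$ into cubes $q$ of side $r/n$. By Poincar\'e's inequality,
\[r^{-2}\int_\Omega w^2\leq Cn^{-2}\ms S(w)+r^{-2}\sum_q\Big(|q|^{-1/2}\int_qw\Big)^2.\]
Fix $n$ so large that the first term is absorbed in \eqref{E:Mid}. There are at most $C$ cubes $q$, and each number $|q|^{-1/2}\int_qf$ lies in $[0,1]$. Cut $[0,1]$ into intervals of length at most $r/\sqrt T$, using at most $1+\sqrt T/r$ of them. Put $f$ and $g$ in the same cell if they have the same label and, for each $q$, their numbers lie in the same interval. Each label splits into at most $(1+\sqrt T/r)^C\leq B^C$ cells. Within a cell, the second term above is at most $C/T$. Since $\ms N_r\geq c\ms N_\al$, the lemma follows.\qed

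\subsection{Proof of Lemma \ref{L:Ground}}\label{S:Ground}

For white noise, the existence of an optimizer is due to Weinstein \cite{Weinstein}. The following standard arguments cover all three kernels.

\subsubsection{Step 1. Existence}

By scaling, there are $f_n\in\ms F$ with $\|\nabla f_n\|_2=1$ and $2\J_0(f_n)\to\mc G$. By \eqref{E:High}, for a small $\de$ and large $n$ we have $\|\ga_\de*f_n^2\|_\infty\geq2\J_\de(f_n)\geq\mc G/2$. As $\ga_\de$ is bounded and vanishes at infinity, suitable translates of $f_n^2$ give mass at least $c$ to a fixed ball. So we may assume that $f_n\to f\neq0$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$.

Let $w_n:=f_n-f$. Then $\|fw_n\|_1\to0$, and $[f^2,w_n^2]_\de\to0$ for each $\de>0$. This gives the splitting $\J_\de(f_n)=\J_\de(f)+\J_\de(w_n)+o(1)$, as in Brezis and Lieb \cite{BL}. By \eqref{E:High} it extends to $\de=0$. With $x:=\|f\|_2^2$ and $y:=\|\nabla f\|_2^2$, both in $(0,1]$, \eqref{E:GN} yields
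\[\mc G\leq2\J_0(f)+\mc G(1-x)(1-y)\leq\mc G\big(xy+(1-x)(1-y)\big).\]
This forces $x=y=1$ and $2\J_0(f)=\mc G$. Every $f_a$ also attains equality in \eqref{E:GN}. Item (1) consists of this equality and its Euler--Lagrange equation.

\subsubsection{Step 2. Decay}

We use Agmon's method. By \eqref{E:High}, and since $\ga_\de*f^2$ is bounded and vanishes at infinity, there is $K$ such that
\[(V_0,G^2)\leq\tfrac12\big(\ms S(G)+\mu_0\|G\|_2^2\big)+C\int_{Q_K}G^2,\qquad G\in H^1(\R^d).\]
Insert this in \eqref{E:GST}, with $\varphi=c(|x|\wedge n)$ and $\ka c^2\leq\mu_0/4$. We find that $f\e^\varphi$ is bounded in $H^1$, uniformly in $n$. Item (2) follows, with a smaller $c$.

\subsubsection{Step 3. Separation}

Translate $f$ so that $\int xf(x)^2\dd x=0$, and let $F:=\widehat{f^2}$, which is smooth by (2). The map $a\mapsto\widehat{f_a^2}=\e^{-\mathrm ik\cdot z}F(\e^yk)$ is $C^1$ with values in $L^2(\{|k|\leq1\},\nu)$. Its differential at zero sends $(z,y)$ to
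\[-\mathrm i(k\cdot z)F(k)+y\,k\cdot\nabla F(k)=-\mathrm ik\cdot z-y\int(k\cdot x)^2f(x)^2\dd x+O(|k|^3).\]
This vanishes identically only if $z=0$ and $y=0$. So the differential is injective, and (3) holds for a small $a_0$.\qed

\end{document}
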